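\documentclass{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,shuffle}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Sig}[1]{\mathrm{Sig}(#1)}
\newcommand{\Sigsym}[1]{\widehat{\mathrm{Sig}}(#1)}
\newcommand{\ad}{\operatorname{ad}}

\title{Partial integration of signatures via sorting and triangularity}
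\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hager and Pelizzari that an invertible
graded change of coordinates $\Psi$ removes all mixed integration against $X$
from the signature of a path $Y=(A,X)$. Each new coordinate is a single
multiple integral, and sorting its variables expands it in signature
coordinates. Since sorting can move the letters of $A$ only to the right,
$\Psi$ is unitriangular. The proof uses Fubini's theorem and nothing else. In
addition, we obtain $\Psi^{-1}$ in closed form, treat partially symmetrized
signatures by the same argument, and shorten the application to moment
problems.
\end{abstract}

\maketitle

\section{Introduction}

Since the works of Chen \cite{chen} and Lyons \cite{lyons}, a path $Y$ in
$\R^d$ is commonly described through its iterated integrals
\[
    \langle a_1\cdots a_n,\Sig{Y}_{s,t}\rangle
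    :=\int_{s<u_1<\cdots<u_n<t}\dd Y^{a_1}_{u_1}\cdots\dd Y^{a_n}_{u_n}.
\]
They are indexed by the words over $\cA=\{1,\dots,d\}$ and form the
\emph{signature} of $Y$, an element of the extended tensor algebra $T((\R^d))$.
For a random path, their expectations play the role of moments
\cite{chevyrevlyons}.

Many models split as $Y=(A,X)$, where one can integrate against $A$ but
would rather not integrate against $X$. This is the situation for joint lifts
by Young integration \cite{lejay} or stochastic integration \cite{dor}, and for
the partial rough paths of \cite{fukasawa}. Hager and Pelizzari \cite{hp}
introduced signature coordinates adapted to such a splitting. Let
$\cA=\cA'\mathbin{\dot\cup}\cA''$, where $\cA'$ indexes the components of $A$
and $\cA''$ those of $X$. Cutting a word at its $\cA'$-letters gives
\begin{equation}\label{eq:decomp}
    w=w_0\,i_1\,w_1\cdots i_k\,w_k,\qquad i_1,\dots,i_k\in\cA',
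\end{equation}
with possibly empty words $w_0,\dots,w_k$ over $\cA''$, which we call the
\emph{blocks} of $w$. Set
\begin{equation}\label{eq:I}
    I_w(Y)_{s,t}:=\langle w_k,\Sig{X}_{s,t}\rangle
    \int_{s<t_1<\cdots<t_k<t}\prod_{j=1}^k
    \langle w_{j-1},\Sig{X}_{s,t_j}\rangle\,\dd A^{i_j}_{t_j},
\end{equation}
the integral being $1$ if $k=0$. The main theorem of \cite{hp} (Theorem~1.1
there, in the bounded variation form of its Section~3.1) reads as follows.

\begin{theorem}\label{thm:main}
There is an invertible graded linear map $\Psi:T((\R^d))\to T((\R^d))$ with
\[
    \langle w,\Psi\circ\Sig{Y}_{s,t}\rangle=I_w(Y)_{s,t}
\]
for all words $w$ and all continuous paths $Y=(A,X):[s,t]\to\R^d$ of bounded
variation.
\end{theorem}

The only proof we are aware of is the original one, which has three parts.
The formula is derived by induction from the shuffle identity
\cite[Proposition~3.2]{hp}. A candidate inverse is then defined by an implicit
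system of equations, which is solved and checked on signatures by a nested
induction \cite[Proposition~3.4]{hp}. Finally, the fact that truncated
signatures span the truncated tensor algebra \cite{dr} extends the inversion to
all tensors \cite[Theorem~3.6]{hp}.

Our proof, given in Section~\ref{sec:sorting}, needs no induction, no shuffle
identity, no candidate inverse and no spanning theorem. We read \eqref{eq:I} as
one integral with a variable for each letter of $w$, and sort the variables.
The variable of an $\cA'$-letter exceeds all variables to its left, so these
letters can only move to the right. This makes $\Psi$ triangular with unit
diagonal.

Both techniques are classical. Cutting a region into simplices, one for each
linear extension of a partial order, is the triangulation of order polytopes
\cite{stanley}, and is standard for integrals indexed by forests
\cite{fu} or posets \cite{yamamoto}. Triangularity arguments in the shuffle
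algebra go back at least to Radford \cite{radford}. Closest in method is the
work of Foissy and Unterberger \cite{fu}, who show by a leading term argument
that summing over linear extensions is an isomorphism from the span of
heap-ordered forests to that of permutations. A related shear structure of
$\Psi$ is pointed out, without a full proof, in \cite[Remark~3.3]{hp}. Our
contribution is to see that these techniques settle Theorem~\ref{thm:main}
directly. None of the results just mentioned is used in the proof.

The remaining statements are supplements. The first replaces the recursions
for $\Psi^{-1}$ in \cite{hp} by a closed formula. For $v=b_1\cdots b_m$, write
$\ad_v(e_a):=[e_{b_1},[e_{b_2},\dots[e_{b_m},e_a]\dots]]$, where
$[x,y]=xy-yx$ and $\ad_\emptyset(e_a)=e_a$.

\begin{proposition}\label{prop:inverse}
For $w$ as in \eqref{eq:decomp},
\[
    \Psi^{-1}(e_w)=P_w:=\ad_{w_0}(e_{i_1})\cdots\ad_{w_{k-1}}(e_{i_k})\,e_{w_k}.
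\]
In particular, $\Sig{Y}_{s,t}=\sum_w I_w(Y)_{s,t}\,P_w$.
\end{proposition}

The $P_w$ form the basis known from Lazard elimination \cite{reutenauer}.
Elimination has been applied to signatures before, one letter at a time, in
\cite{sussmann,salvi}.

Next, let $\Sigsym{Y}$ be the image of the signature in the quotient
$T_{\cA''}((\R^d))$, in which the letters of $\cA''$ commute. If a word $v$
over $\cA''$ contains each letter $b$ exactly $\alpha_b$ times, put
$X_{s,t}^{[v]}:=\prod_b(X^b_t-X^b_s)^{\alpha_b}$ and $[v]!:=\prod_b\alpha_b!$.
Set
\begin{equation}\label{eq:J}
    J_{[w]}(Y)_{s,t}:=\frac{X_{s,t}^{[w_k]}}{[w_k]!}
    \int_{s<t_1<\cdots<t_k<t}\prod_{j=1}^k
    \frac{X_{s,t_j}^{[w_{j-1}]}}{[w_{j-1}]!}\,\dd A^{i_j}_{t_j}.
\end{equation}
Dropping one constraint from our argument gives \cite[Corollary~1.2]{hp},
without the Hopf ideals used there.

\begin{corollary}\label{cor:sym}
There is an invertible graded linear map $\widehat\Psi$ on $T_{\cA''}((\R^d))$
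with $\langle[w],\widehat\Psi\circ\Sigsym{Y}_{s,t}\rangle=J_{[w]}(Y)_{s,t}$ for
all $w$ and $Y$ as in Theorem~\ref{thm:main}.
\end{corollary}

In Section~\ref{sec:moments} we use this corollary to revisit the moment
problem of \cite[Theorem~1.5]{hp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and graded maps}
The space $T((\R^d))$ consists of the formal series $\sum_w c_we_w$ over all
words, with product $e_ue_v=e_{uv}$. The pairing $\langle w,\cdot\rangle$
extracts the coefficient $c_w$ and is extended linearly in $w$. Suppose that
for each word $w$ we are given a linear combination $\Psi_w$ of words of the
same length. Then
\[
    \langle w,\Psi(\mathbf a)\rangle:=\langle\Psi_w,\mathbf a\rangle,
    \qquad\mathbf a\in T((\R^d)),
\]
defines a graded linear map $\Psi$. It acts on each tensor level by a finite
square matrix with rows $\Psi_w$, and is invertible if all these matrices are.

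\subsection{Sorting integration variables}
Let $Y$ be continuous and of bounded variation on $[s,t]$, so that each
$\dd Y^a$ is a finite signed measure without atoms. For $w=a_1\cdots a_n$, let
$\dd Y^w$ be the product measure $\dd Y^{a_1}_{u_1}\cdots\dd Y^{a_n}_{u_n}$ on
$(s,t)^n$. For a permutation $\sigma$ of $\{1,\dots,n\}$, let $\sigma w$ be the
word that has the letter $a_p$ in position $\sigma(p)$.

By Fubini's theorem, points with two equal coordinates form a null set. Every
other point $u$ has a \emph{ranking} $\sigma$, meaning that $u_p$ is its
$\sigma(p)$-th smallest coordinate. Relabelling the variables shows that the
points with ranking $\sigma$ have $\dd Y^w$-measure
$\langle\sigma w,\Sig{Y}_{s,t}\rangle$. Hence, for any set $R$ of pairs of
positions,
\begin{equation}\label{eq:sort}
    \int_{u_p<u_q\ \forall(p,q)\in R}\dd Y^w
    =\sum_{\sigma:\ \sigma(p)<\sigma(q)\ \forall(p,q)\in R}
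    \langle\sigma w,\Sig{Y}_{s,t}\rangle.
\end{equation}

\section{Signature transformations}

\subsection{Coordinate transformation by sorting}\label{sec:sorting}
The mechanism is already visible for three letters.

\begin{example}
Let $w=bac$ with $a\in\cA'$ and $b,c\in\cA''$. Then
\[
    I_w(Y)_{s,t}=\int_{u_1<u_2}\dd X^b_{u_1}\dd A^a_{u_2}\dd X^c_{u_3}
    =\langle bac+bca+cba,\Sig{Y}_{s,t}\rangle.
\]
The word $w$ occurs once, and in the other two words $a$ has moved to the
right.
\end{example}

In general, call a permutation $\sigma$ \emph{admissible} for
$w=a_1\cdots a_n$ if $\sigma(p)<\sigma(q)$ for all $p<q$ such that
\begin{center}
(i) $a_q\in\cA'$,\qquad or\qquad (ii) the positions $p$ and $q$ lie in the same
block.
\end{center}
We define $\Psi$ by its rows
\begin{equation}\label{eq:Psi}
    \Psi_w:=\sum_{\sigma\text{ admissible for }w}\sigma w.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
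\emph{The formula.} Write each signature coordinate of $X$ in \eqref{eq:I} as
an integral, and call $u_p$ the variable belonging to the $p$-th letter of
$w$. In particular, $t_j$ is the variable of $i_j$. By Fubini's theorem,
$I_w(Y)_{s,t}$ is the $\dd Y^w$-measure of the region where the variables of
each block increase, those of $w_{j-1}$ lie below $t_j$, and
$t_1<\cdots<t_k$. The last two conditions together say that the variable of
each $\cA'$-letter exceeds all variables to its left. So the region is given by
$u_p<u_q$ for the pairs in (i) and (ii), and \eqref{eq:sort} yields
$I_w(Y)_{s,t}=\langle\Psi_w,\Sig{Y}_{s,t}\rangle$.

\emph{Invertibility.} Let $h(w)$ be the sum of the positions of the
$\cA'$-letters of $w$. If $\sigma$ preserves the pairs in (i) and
$a_q\in\cA'$, then $\sigma(1),\dots,\sigma(q-1)$ all lie below $\sigma(q)$.
Thus $\sigma(q)\ge q$, with equality only if $\sigma$ maps $\{1,\dots,q-1\}$
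onto itself. Summing over these $q$ gives
\begin{equation}\label{eq:h}
    h(\sigma w)\ge h(w),\quad\text{with equality only if $\sigma$ just
    permutes positions within blocks.}
\end{equation}
By (ii), the identity is the only admissible permutation of the latter kind.
Therefore
\[
    \Psi_w=w+(\text{words of the same length with larger }h).
\]
If the words of each length are listed by increasing $h$, the matrix of $\Psi$
is triangular with unit diagonal, and hence invertible.
\end{proof}

\begin{remark}
The map \eqref{eq:Psi} is the one constructed in \cite{hp}. Indeed, let $w=uiv$
with $i\in\cA'$ and last block $v$. An admissible permutation rearranges $u$
admissibly, puts $i$ after all of $u$, and interleaves the result freely with
$v$. Hence $\Psi_{uiv}=(\Psi_u\,i)\shuffle v$. Together with $\Psi_v=v$, this
is the recursion of \cite[Proposition~3.2]{hp}. The extension to rough paths
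in \cite[Section~3.3]{hp} therefore applies to \eqref{eq:Psi} unchanged.
\end{remark}

\subsection{The inverse transformation}
Let $\lambda_v$ denote left multiplication by $e_v$. For $a\in\cA'$ put
$L_a:=\lambda_a$. For $b\in\cA''$, let $L_b$ insert $b$ at the start of a block
in all possible ways:
\[
    L_b\,e_w:=\sum_{j=0}^k e_{w_0i_1\cdots i_j\,b\,w_j\cdots i_kw_k}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
The coefficient of $e_w$ in $\Psi(e_{xv})$, for a letter $x$, counts the
admissible $\sigma$ with $\sigma w=xv$. Group them by the position $p$ with
$\sigma(p)=1$, which must carry the letter $x$. By (i) and (ii), the possible
$p$ are the first positions of blocks if $x\in\cA''$, and $p=1$ if $x\in\cA'$.
In both cases, the remaining constraints are exactly (i) and (ii) for the word
$w$ with its $p$-th letter deleted. This proves
\begin{equation}\label{eq:intertwine}
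    \Psi\lambda_x=L_x\Psi,\qquad x\in\cA.
\end{equation}
Now let $a\in\cA'$, $b\in\cA''$, and let $v$ be a word over $\cA''$. The blocks
of $vaw$ are $v$ followed by the blocks of $w$, so
$L_b\lambda_{va}=\lambda_{bva}+\lambda_{va}L_b$. We claim that
\[
    \Psi\big(\ad_v(e_a)\,\mathbf z\big)=\lambda_{va}\Psi(\mathbf z),
    \qquad\mathbf z\in T((\R^d)).
\]
For $v=\emptyset$ this is \eqref{eq:intertwine}. If it holds for $v$, then
\eqref{eq:intertwine} gives
\[
    \Psi\big([e_b,\ad_v(e_a)]\,\mathbf z\big)
    =(L_b\lambda_{va}-\lambda_{va}L_b)\Psi(\mathbf z)
    =\lambda_{bva}\Psi(\mathbf z),
\]
which is the claim for $bv$. Apply the claim $k$ times, and note that
$\Psi(e_{w_k})=e_{w_k}$ by \eqref{eq:intertwine} and
$\Psi(e_\emptyset)=e_\emptyset$. This gives $\Psi(P_w)=e_w$. The expansion of
the signature follows by applying $\Psi^{-1}$ in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Partial symmetrization}
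Let $[w]$ be the class of words obtained from $w$ by permuting letters within
blocks. The space $T_{\cA''}((\R^d))$ consists of the formal series indexed by
these classes, and
$\langle[w],\Sigsym{Y}\rangle=\sum_{v\in[w]}\langle v,\Sig{Y}\rangle$.

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Fix a representative $w$ of each class and put $N_w:=\prod_{j=0}^k[w_j]!$.
Writing each increment in \eqref{eq:J} as an integral, we see that
$N_wJ_{[w]}(Y)_{s,t}$ is the $\dd Y^w$-measure of the region given by the pairs
in (i) alone. By \eqref{eq:sort},
\[
    J_{[w]}(Y)_{s,t}=\sum_v c_w(v)\langle v,\Sig{Y}_{s,t}\rangle,\qquad
    c_w(v):=\frac{\#\{\sigma\text{ preserving the pairs in (i)}:\sigma w=v\}}{N_w}.
\]
No pair in (i) consists of two $\cA''$-letters, so exchanging two adjacent
$\cA''$-letters of $\sigma w$ does not violate (i). Hence $c_w$ is constant on
classes, and the rows $\widehat\Psi_{[w]}:=\sum_{[v]}c_w(v)[v]$ give the
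required formula. The function $h$ is also constant on classes. The
permutations within blocks preserve the pairs in (i), keep $w$ in its class,
and exactly $N_w$ of them satisfy $\sigma w=w$. Thus \eqref{eq:h} shows that
$\widehat\Psi_{[w]}=[w]+(\text{classes with larger }h)$, and $\widehat\Psi$ is
invertible.
\end{proof}

\section{Expected signatures and moment problems}\label{sec:moments}

Fix a deterministic continuous path $A$ of bounded variation on $[0,T]$. Let
$C_{x_0}$ be the space of continuous paths $X:[0,T]\to\R^{\cA''}$ with
$X_0=x_0$, equipped with the uniform distance. The right-hand side of
\eqref{eq:J} is a continuous function of $X\in C_{x_0}$. As in \cite{hp}, we
may therefore define
\[
    \Sigsym{A,X}:=\widehat\Psi^{-1}\Big(\sum_{[w]}J_{[w]}(A,X)_{0,T}\,e_{[w]}\Big),
    \qquad
    \widehat\bmu^{\PP}:=\E_{\PP}\big[\Sigsym{A,X}\big],
\]
the latter for laws $\PP$ on $C_{x_0}$ under which all coordinates are
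integrable. We use the richness condition of \cite[Assumption~2.3]{hp}, but
only at the endpoint $T$.

\begin{assumption}\label{ass:rich}
There is a set $V$ of nonempty words over $\cA'$ such that, for $v\in V$, the
map $u\mapsto\langle v,\Sig{A}_{u,T}\rangle$ is absolutely continuous with
derivative $-\varphi_v\in L^2[0,T]$, and the $\varphi_v$ span a dense subspace
of $L^2[0,T]$.
\end{assumption}

This holds if $A$ has a time component $A^a_t=t$, since the words $a\cdots a$
then produce all polynomials. We also need Petersen's theorem
\cite[Theorem~3]{petersen}: a probability measure on $\R^N$ with finite moments
is determined by its moments if each of its $N$ coordinate marginals is.

\begin{theorem}\label{thm:moments}
Let $A$ satisfy Assumption~\ref{ass:rich}. Then $X\mapsto\Sigsym{A,X}$ is
injective on $C_{x_0}$, and its linear functionals are uniformly dense in
$C(K)$ for every compact $K\subset C_{x_0}$.

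Further, let $\PP,\QQ$ be laws on $C_{x_0}$ with
$\widehat\bmu^{\PP}=\widehat\bmu^{\QQ}$ and
\begin{equation}\label{eq:integrable}
    \int_0^T\big(\E_{\PP}|X_t|^n+\E_{\QQ}|X_t|^n\big)\,\dd t<\infty,
    \qquad n\ge1,
\end{equation}
which is automatic if $A$ has a time component. If the $\PP$-law of $X^b_t$ is
determined by its moments for every $b\in\cA''$ and almost every $t$, then
$\PP=\QQ$.
\end{theorem}

\begin{remark}
In \cite[Theorem~1.5]{hp} the expected signatures are only said to be well
defined. The proof there tests moments, as functions of time, against a total
family in $L^2$, and \eqref{eq:integrable} is the integrability that justifies
this step. For general $A$ we make no claim without it. The strategy of
combining totality with Petersen's theorem is taken from \cite{hp}, and the
injectivity argument goes back to \cite{cgs}. We test on a cube instead of a
simplex, which removes the induction over the number of time variables.
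\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $\mathcal F$ be the span of the coordinates of $\Sigsym{A,X}$, viewed as
functions of $X$. Since $\widehat\Psi$ is graded and invertible, $\mathcal F$
is spanned by the functions
\begin{equation}\label{eq:F}
    f_{k+1}(X_{0,T})\int_{0<t_1<\cdots<t_k<T}\prod_{j=1}^k
    f_j(X_{0,t_j})\,\dd A^{i_j}_{t_j},\qquad f_1,\dots,f_{k+1}\text{ monomials},
\end{equation}
where $X_{0,t}=X_t-x_0$. Sorting the time variables in a product of two such
functions gives a sum of such functions, so $\mathcal F$ is a unital algebra.
For $v=i_1\cdots i_k\in V$ we have
$\varphi_v(u)\,\dd u=\langle i_2\cdots i_k,\Sig{A}_{u,T}\rangle\,\dd A^{i_1}_u$.
Taking $f_1=f$ and all other $f_j=1$ in \eqref{eq:F}, we find
\[
    \xi_{f,v}:=\int_0^Tf(X_{0,u})\,\varphi_v(u)\,\dd u\in\mathcal F.
\]
By Assumption~\ref{ass:rich}, the $\xi_{f,v}$ with $f$ linear separate the
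points of $C_{x_0}$. This gives injectivity, and density follows from the
Stone--Weierstrass theorem. If $A$ has a time component, then
$\int_0^T(X^b_{0,u})^{2n}\dd u$ lies in $\mathcal F$. It is then integrable
under both laws, which gives \eqref{eq:integrable}.

Now fix $m\ge1$ and monomials $f_1,\dots,f_m$. By \eqref{eq:integrable} and
H\"older's inequality, $\prod_jf_j(X_{0,t_j})$ is square integrable with respect
to $\PP\otimes\dd t_1\cdots\dd t_m$. Hence its expectation
$G_{\PP}(t_1,\dots,t_m)$ lies in $L^2([0,T]^m)$, and Fubini's theorem gives
\[
    \E_{\PP}\Big[\prod_{j=1}^m\xi_{f_j,v_j}\Big]
    =\int_{[0,T]^m}G_{\PP}(t_1,\dots,t_m)\prod_{j=1}^m\varphi_{v_j}(t_j)\,\dd t_j,
    \qquad v_1,\dots,v_m\in V.
\]
The same holds for $\QQ$, and the left-hand sides agree because $\mathcal F$ is
an algebra. The products of the $\varphi_v$ are total in $L^2([0,T]^m)$, so
$G_{\PP}=G_{\QQ}$ almost everywhere. There are only countably many monomials.
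Thus, for almost every $(t_1,\dots,t_m)$, the vector
$(X_{t_1},\dots,X_{t_m})$ has the same finite moments under $\PP$ and $\QQ$,
and by Petersen's theorem the same law. Such tuples are dense and the paths are
continuous, so all finite-dimensional distributions agree. Hence $\PP=\QQ$.
\end{proof}

\end{document}
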